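\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Con}[Thm]{Condition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm{d}}

\title{Laws of large numbers and their rates for supercritical general branching processes in a random environment}
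\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Nerman's law of large numbers to general multi-type branching processes whose life laws vary with time in a stationary ergodic way. Ages may be unbounded, and irreducibility is needed only in qualitative form. From conditions on the mean reproduction we construct the Malthusian parameter, a random reproductive value and a random stable birth measure. We then prove the weak law under first moments, a necessary and sufficient condition for its limit to be nondegenerate, the strong law with an exponential rate under a moment of order $q>1$, and polynomial rates in probability under logarithmic moments. An example shows that the strong law can fail when the power moment is weakened.

\medskip\noindent
\emph{Keywords:} Crump--Mode--Jagers process $\cdot$ random environment $\cdot$ renewal theory $\cdot$ stable population

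\noindent
2020 Mathematics Subject Classification: Primary: 60J80; Secondary: 60K37, 60K15
\end{abstract}

\section{Introduction}

This paper establishes weak and strong laws of large numbers, with rates, for supercritical general (Crump--Mode--Jagers) multi-type branching processes in a stationary ergodic environment. In this setting the growth rate and the stable composition do not come from the eigenvalue problem for a Laplace transform. Their construction is the first part of the work.

\subsection{Model description}

The environment is a point $\omega$ of a standard Borel probability space $(\Omega,\mathcal A,\bP)$ with an invertible ergodic measure-preserving map $\theta$. This map advances the calendar by one unit of time, called a \emph{year}. Types belong to a standard Borel space $\mathcal T$. The \emph{state} of an individual is the pair $z=(\tau,s)\in\cS:=\mathcal T\times\R$ of its type and its birth time $s=s(z)$. We write $z+1:=(\tau,s+1)$ and $\cS_I:=\mathcal T\times I$. For an integer $n$, the sets $\cS_n$, $\cS_{<n}$ and $\cS_{\ge n}$ correspond to $I=[n,n+1)$, $(-\infty,n)$ and $[n,\infty)$.

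An individual in state $z$ draws its life from a distribution $Q_\omega(z,\cdot)$ on a standard Borel life space. A life lists the types of the children, of which there may be infinitely many, and the ages of the mother at their births. It may carry further data such as a life span. The kernel $Q$ is jointly measurable, and
\[
Q_{\theta\omega}(z,\cdot)=Q_\omega(z+1,\cdot).
\]
Given $\omega$ and their states, individuals draw their lives independently, as in \cite{Jagers:1989}. We denote by $\Prob^z$ the resulting law, given $\omega$, when the ancestor $\varnothing$ has state $z$. Let $\G$ be the set of individuals ever born. For $x\in\G$, let $|x|$, $z_x$ and $S(x)=s(z_x)$ be its generation, state and birth time. Let $\xi$ be the point process of the states of the ancestor's children. For a functional $\Psi$ of the population, $[\Psi]_x$ is $\Psi$ evaluated on the population that has $x$ as its ancestor.

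A \emph{characteristic} is a measurable real process $(\phi(a))_{a\in\R}$ that vanishes for $a<0$. It may depend on $\omega$, on the state of the ancestor and on all lives, but it does not change when $(\omega,z+1)$ is replaced by $(\theta\omega,z)$. We study
\[
\Z^\phi(t):=\sum_{x\in\G}[\phi]_x(t-S(x)).
\]
For $\phi=\1_{[0,\infty)}$ this is the number $\Z(t)$ of births up to time $t$.

If $\Omega$ is a single point, the environment is periodic or constant. Discrete-time models arise when all births occur at integer times. An environment driven by an ergodic flow is covered as well, since all but countably many of its time-$t$ maps are ergodic \cite{Pugh+Shub:1971}.

Statements about $\Prob^z$ are asserted for $\bP$-almost every $\omega$ and then for every $z$. Convergence \emph{in probability} refers to $\bP(\dd\omega)\Prob^z$ unless another measure is named.\footnote{All suprema below are suprema of Borel functions over standard Borel spaces. They are universally measurable, and nearly maximizing points can be selected measurably. We complete $\bP$ and do not return to this.}

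\section{Main results}\label{sec:main}

In a constant environment the laws of large numbers go back to Nerman \cite{Nerman:1981}, and to Jagers \cite{Jagers:1989} for abstract type spaces. Iksanov and Meiners \cite{Iksanov+Meiners:2015}, whose paper is our starting point, obtained polynomial rates. Gaussian fluctuations were found in \cite{IKM:2024,KKM:2026}. Jagers and Nerman \cite{Jagers+Nerman:1985} treated periodic environments. For varying environments, Cohn and Jagers \cite{Cohn+Jagers:1994} relate a uniformly integrable process to its expectation, whose behavior then remains to be found.

In random environments, theorems of Kesten--Stigum type are known in discrete time: see \cite{Tanny:1988} for one type, \cite{Cohn:1989,GLP:2023} for finitely many and \cite{Ligonniere:2024} for infinitely many. The last paper builds on an ergodic theorem for random positive operators \cite{Ligonniere:2023}, which assumes a Doeblin condition involving products of all lengths. We know of no earlier law of large numbers for general branching processes in a random environment.

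Theorem \ref{Thm:means} below is the renewal theorem for our model. Theorem \ref{Thm:KS} decides when the limit is nondegenerate. Theorems \ref{Thm:WLLN}, \ref{Thm:SLLN} and \ref{Thm:rate} are the weak law, the strong law and the polynomial rate.

\subsection{Preliminaries and assumptions}

Let $\mu(z,A):=\E^z[\xi(A)]$ and $U:=\sum_{k\ge0}\mu^k$, so that $U(z,A)$ is the expected number of individuals with state in $A$. Fix $\beta\ge0$ and put
\[
X:=\int e^{-\beta(s(y)-S(\varnothing))}\,\xi(\dd y).
\]
We write $f(m,n)\le e^{o(|m|+|n|)}$ if, for every $\eta>0$, $f(m,n)e^{-\eta(|m|+|n|)}$ is bounded by a finite constant that depends only on $\omega$ and $\eta$. The same convention applies with one index. The following assumptions are always in force.
\begin{itemize}
\item[(A1)] $B:=\sup_{z\in\cS_0}(U(z,\cS_0)+\E^z[X])$ satisfies $\bE[\log B]<\infty$.
\item[(A2)] With positive $\bP$-probability, $\limsup_{t\to\infty}t^{-1}\log\E^z[\Z(t)]>\beta$ for some $z$.
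\item[(A3)] For every $k\ge1$ there is a kernel $0\le U'\le U$ from $\cS_{[0,k)}$ to $\cS$, measurable in $\omega$, such that $\bP$-a.s.
\[
\sup_{z\in\cS_{[0,k)}}(U-U')(z,\cS_n)\le e^{\beta n+o(n)},
\]
and such that for each $n$ there is a finite $K=K(\omega,k,n)$ with $U'(z,A)\le KU'(z',A)$ for all $z,z'\in\cS_{[0,k)}$ and $A\subseteq\cS_n$.
\end{itemize}
When (A1) holds with $\beta=0$, (A2) is just supercriticality. In general, (A1) and (A2) replace the classical requirement that the Laplace transform of the reproduction measure be finite somewhere to the left of the Malthusian parameter.

Assumption (A3) expresses irreducibility and smoothness, and it asks for no moment of $K$. Suppose there is a measure $\Lambda=\Lambda_\omega$ such that, uniformly in $z$ from any bounded time interval, $\mu(z,\cdot)$ is at most a multiple of $\Lambda$ on each year, and $U(z,\cdot)$ is at least a positive multiple of $\Lambda$ on each sufficiently late year. Then (A3) holds with $U'$ the restriction of $U$ to late years. The remainder $U-U'$ leaves room for singular parts. For instance, take one type, a constant environment and a spread-out reproduction measure satisfying the classical requirement above. For $\beta$ close to the Malthusian parameter, (A3) then follows from Stone's decomposition \cite[Section VII.2]{Asmussen:2003}.

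Two situations that are understood in a constant environment lie outside our assumptions: reproduction measures that are nonlattice but not spread-out, and those whose Laplace transform is infinite to the left of the Malthusian parameter.

A random variable $C\ge0$ is \emph{tempered} if $C\circ\theta^n\le e^{o(|n|)}$ for $n\in\mathbb Z$, $\bP$-a.s. This holds if $\bE[\log^+C]<\infty$. Sums and products of tempered variables are tempered, and so is $\sum_je^{-c|j|}C\circ\theta^j$ for $c>0$. For variables on $\Omega$ denoted by $A,B,C,D,I$ or $T$, we abbreviate $C_n:=C\circ\theta^n$, and so on.

\begin{Thm}\label{Thm:means}
There are constants $\beta<\kappa<\alpha$, a random function $h:\cS\to(0,\infty)$ and a random measure $\nu$ on $\cS$ with the following properties, $\bP$-a.s.
\begin{itemize}
\item[(a)] $\mu h=h$, $\nu\mu=\nu$, and $\int_{\cS_{<n}}\nu(\dd y)\int_{\cS_{\ge n}}\mu(y,\dd z)\,h(z)=1$ for all $n$.
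\item[(b)] There is a random variable $\varrho\ge1$ with $\bE[\log\varrho]=\alpha$ such that
\[
h_{\theta\omega}(z)=\varrho(\omega)h_\omega(z+1),\qquad \nu_{\theta\omega}(A)=\varrho(\omega)^{-1}\nu_\omega(A+1).
\]
Further, $\inf_{\cS_n}h>0$, $\sup_{\cS_n}h\le e^{-\alpha n+o(|n|)}$, and $N(n):=\nu(\cS_{<n})$ satisfies $n^{-1}\log N(n)\to\alpha$ as $n\to\pm\infty$.
\item[(c)] There is a tempered $C\ge1$ such that, in total variation,
\begin{equation}\label{eq:renewal}
|U(z,\cdot)-h(z)\nu|(\cS_n)\le C_je^{\kappa(n-j)}\qquad\text{for all } j,n\in\mathbb Z,\ z\in\cS_j.
\end{equation}
\end{itemize}
\end{Thm}

We call $\alpha$ the Malthusian parameter, $h$ the reproductive value and $\nu$ the stable birth measure. They take the place of $\alpha$, $v_ie^{-\alpha s}$ and $u_je^{\alpha s}\dd s$ in \cite{Iksanov+Meiners:2015}.

\subsection{Convergence in probability and $\mathcal L^1$}

Let $\J_n$ be the \emph{coming generation} at time $n$. It consists of the individuals born at or after time $n$ whose strict ancestors were all born before $n$. Since $\mu h=h$, the analogue of Nerman's martingale is
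\[
W_n:=\sum_{x\in\J_n}h(z_x),
\]
and we denote its almost sure limit by $W$. Put $Y:=\xi(h)/h(z_\varnothing)$ and $\ell(y):=\E^y[Y\1_{\{Y>e^{s(y)}\}}]$. Let $(\zeta_k)_{k\ge0}$ be the Markov chain that starts at $z$ and has the transition kernel $\mu(y,\dd y')h(y')/h(y)$.

\begin{Thm}\label{Thm:KS}
Exactly one of the following alternatives holds.
\begin{itemize}
\item[(a)] For almost every $\omega$ and every $z$, $\sum_k\ell(\zeta_k)<\infty$ a.s.\ and $\E^z[W]=h(z)$.
\item[(b)] For almost every $\omega$ and every $z$, $\sum_k\ell(\zeta_k)=\infty$ a.s.\ and $W=0$ $\Prob^z$-a.s.
\end{itemize}
Alternative (a) holds if $\bE\int_{\cS_0}h(y)\,\E^y[Y\log^+Y]\,\nu(\dd y)<\infty$.
\end{Thm}

The last condition is the usual $(Z\log Z)$-condition when the environment is constant. That the exact criterion in a stationary environment takes the form of a series is familiar from the Galton--Watson case \cite{Tanny:1988}.

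\begin{Con}\label{Con:phi}
The paths of $\phi$ are right-continuous and locally of bounded variation. With $\phi^*:=\sup_{a\ge0}e^{-\beta a}\,\TV(\phi|_{(-\infty,a]})$, where $\TV$ is the total variation, we have $\bE[\log^+\sup_{z\in\cS_0}\E^z[\phi^*]]<\infty$.
\end{Con}

Under this condition we put $X^*:=X+\phi^*$ and
\[
\nu^\phi(t):=\int\E^y[\phi(t-s(y))]\,\nu(\dd y),\qquad
\Delta_n:=\frac1{N(n)}\sup_{t<n+1}\big|\Z^\phi(t)-W\nu^\phi(t)\big|.
\]
By Theorem \ref{Thm:means}(b), the functions $\nu^\phi(n+\cdot)/N(n)$ form a stationary sequence. It replaces the constant in Nerman's limit.

\begin{Thm}\label{Thm:WLLN}
Under Condition \ref{Con:phi}, $\Delta_n\to0$ in probability. In alternative (a) of Theorem \ref{Thm:KS}, also $\E^z[\Delta_n]\to0$ in $\bP$-probability.
\end{Thm}

\subsection{Almost sure convergence}

\begin{Con}\label{Con:q}
$\bE[\log^+\sup_{z\in\cS_0}\E^z[(X^*)^q]]<\infty$ for some $q\in(1,2]$.
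\end{Con}

\begin{Thm}\label{Thm:SLLN}
Under Conditions \ref{Con:phi} and \ref{Con:q}, $\E^z[W]=h(z)$ and
\begin{equation}\label{eq:SLLN}
\limsup_{t\to\infty}\frac1t\log\big|\Z^\phi(t)-W\nu^\phi(t)\big|\le\max\Big(\kappa,\frac\alpha q\Big)<\alpha\qquad\Prob^z\text{-a.s.}
\end{equation}
In particular, $\Z(t)/\E^z[\Z(t)]\to W/h(z)$ a.s. Almost surely, $W>0$ if and only if the set of years in which a birth occurs has positive upper density. If the ages at childbearing are bounded by a constant, $\{W>0\}$ is therefore the survival set.
\end{Thm}

Both exponents in \eqref{eq:SLLN} are already needed in a constant environment. There, $\kappa$ accounts for the other roots of the Malthusian equation, and $\alpha/2$ is the order of the Gaussian fluctuations \cite{IKM:2024}.

\subsection{Ratio convergence}

\begin{Cor}\label{Cor:ratio}
Let $\phi$ and $\psi$ satisfy Conditions \ref{Con:phi} and \ref{Con:q}, and suppose that $t^{-1}\log\nu^\psi(t)\to\alpha$. Then, for some $c>0$,
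\[
\frac{\Z^\phi(t)}{\Z^\psi(t)}-\frac{\nu^\phi(t)}{\nu^\psi(t)}=O(e^{-ct})\qquad\Prob^z\text{-a.s.\ on }\{W>0\}.
\]
\end{Cor}

\begin{Exa}
Let an individual of age $a$ at time $t$ give birth at rate $b(t,a)$ and die at rate $d(t,a)$, where the rates are stationary under $\theta$. Assume that $b(t,a)\le\bar b(t)$ and $d(t,a)\le\bar d(t)$ for stationary, locally bounded processes with $\bE\int_0^1(\bar b+\bar d)\,\dd t<\infty$. Assume also that, for some $a_1<a_2$, $b$ is locally bounded away from $0$ on $\R\times[a_1,a_2]$, and that the mean number of births grows exponentially.

The births to one mother are dominated by a Poisson process of intensity $\bar b$, and $U(z,\cS_0)\le\exp\int_0^1\bar b\,\dd t$ on $\cS_0$. Hence (A1) holds for every $\beta>0$, and so does Condition \ref{Con:q} with $q=2$ if $\phi^*$ is bounded. Assumption (A2) holds for small $\beta$, and (A3) holds with $\Lambda$ the Lebesgue measure. If $\psi$ indicates being alive, then $\nu^\psi(t')\ge\nu^\psi(t)\exp(-\int_t^{t'}\bar d)$ for $t\le t'$. Lemma \ref{Lem:tempered}, applied to $\log\nu^\psi(0)$, gives $t^{-1}\log\nu^\psi(t)\to\alpha$. So on $\{W>0\}$ the proportion of the living in any age class approaches, a.s.\ and exponentially fast, a stationary process determined by the environment.
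\end{Exa}

\subsection{Rate of convergence}

Let $\delta\ge0$.

\begin{Con}\label{Con:Y}
$\bE\int_{\cS_0}h(y)\,\E^y[Y(\log^+Y)^{1+\delta}]\,\nu(\dd y)<\infty$.
\end{Con}

\begin{Con}\label{Con:X}
$\bE[\log^+\sup_{z\in\cS_0}\E^z[X^*(\log^+X^*)^{1+\delta}]]<\infty$.
\end{Con}

\begin{Thm}\label{Thm:rate}
Assume Conditions \ref{Con:phi}, \ref{Con:Y} and \ref{Con:X}. Then $n^\delta(W-W_n)\to0$ a.s., and there is a tempered $\widetilde C\ge1$ such that
\[
n^\delta\Delta_n/\widetilde C_n\to0\qquad\Prob^z\text{-a.s.}
\]
In particular, $n^\delta\Delta_n\to0$ in probability, and almost surely if the environment is periodic.
\end{Thm}

In contrast to the rate theorem of \cite{Iksanov+Meiners:2015}, no moment bound on the process $\Z^\phi$ itself is assumed. The next result shows that $\widetilde C$ cannot be omitted. It also shows that the power in Condition \ref{Con:q} cannot be replaced by any function of order $x^{1+o(1)}$.

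\begin{Prop}\label{Prop:sharp}
Let $g:[0,\infty)\to[1,\infty)$ be increasing with $\log g(x)=o(\log x)$. There are a two-type process in an i.i.d.\ environment and a characteristic that satisfy (A1)--(A3), Conditions \ref{Con:phi}, \ref{Con:Y} and \ref{Con:X} for every $\delta$, and $\bE[\log^+\sup_{z\in\cS_0}\E^z[X^*g(X^*)]]<\infty$, but for which $\limsup_n\Delta_n\ge W/3$ a.s.
\end{Prop}

Section \ref{sec:embedded} studies the means of the coming generations and proves Theorem \ref{Thm:means}. Section \ref{sec:martingale} deals with the martingale $(W_n)$ and proves Theorem \ref{Thm:KS}. The remaining results are derived in Section \ref{sec:proofs}. Two general lemmas are placed in the appendix.

\section{The embedded process of coming generations}\label{sec:embedded}

We contract signed measures in a norm weighted by their mean progeny at a distant horizon, as in \cite{BCG:2020,Ligonniere:2023}. The new step is Proposition \ref{Prop:gap}. It shows that exponential growth itself produces the required Doeblin condition in a positive proportion of years.

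\subsection{Optional lines}

Put $w(z):=e^{-\beta\lfloor s(z)\rfloor}$. For a signed measure $\rho$ and a function $f$ let
\[
\|\rho\|:=|\rho|(w),\qquad\|f\|_m:=\sup_{\cS_{\ge m}}|f|/w.
\]
Note that
\begin{equation}\label{eq:xiw}
\xi(w)\le e^\beta w(z_\varnothing)X.
\end{equation}
Let $L_n(z,\cdot)$ be the mean measure of $\sum_{x\in\J_n}\delta_{z_x}$ under $\Prob^z$. It equals $\delta_z$ for $z\in\cS_{\ge n}$, and otherwise
\begin{equation}\label{eq:L}
L_n(z,A)=\int_{\cS_{<n}}U(z,\dd y)\,\mu(y,A\cap\cS_{\ge n}).
\end{equation}
Decomposing lines of descent at their first entrance into a half-line shows that $L_mL_n=L_n$ for $m\le n$, and that $U(z,\cdot)=L_nU(z,\cdot)$ on $\cS_{\ge n}$. For $\rho$ on $\cS_{\ge n}$ we have
\begin{equation}\label{eq:rhoU}
|\rho U|(\cS_n)\le B_ne^{\beta n}\|\rho\|.
\end{equation}

For $m\le n$ let $a_{m,n}:=\|L_nw\|_m$. This is the norm of $\rho\mapsto\rho L_n$ on measures carried by $\cS_{\ge m}$. It decreases in $m$, and
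\[
a_{n,n}=1,\quad a_{m,n}=a_{0,n-m}\circ\theta^m,\quad a_{l,n}\le a_{l,m}a_{m,n},\quad a_{m,m+1}\le e^\beta B_m^2.
\]
By (A1) and Kingman's subadditive ergodic theorem, $n^{-1}\log a_{0,n}$ converges a.s.\ and in mean to a constant $\gamma\ge0$. By \eqref{eq:rhoU}, $\E^z[\Z(t)]$ is finite and has exponential growth rate at most $\beta+\gamma$. So (A2) gives $\gamma>0$. We define $\alpha:=\beta+\gamma$.

\subsection{Loss of memory}

\begin{Lemma}\label{Lem:split}
Fix $k\ge1$. For each $l\ge k$ there are nonnegative kernels $G,R$ with $L_l=G+R$ on $\cS_{[0,k)}$ and a finite random $K$ such that
\begin{equation}\label{eq:Harnack}
\frac{G(z,\cdot)}{w(z)}\le K\frac{G(z',\cdot)}{w(z')}\qquad\text{for all } z,z'\in\cS_{[0,k)}.
\end{equation}
Moreover, $Rw\le e^{o(l)}w$ on $\cS_{[0,k)}$, $\bP$-a.s.
\end{Lemma}
\begin{proof}
Define $G$ by \eqref{eq:L}, with $n=l$ and with $U'$ in place of $U$. Then (A3) gives \eqref{eq:Harnack}. By \eqref{eq:xiw}, $Rw(z)\le\sum_{n<l}(U-U')(z,\cS_n)e^{\beta-\beta n}B_n\le e^{o(l)}$.
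\end{proof}

For a deterministic $K\ge1$, call $\omega$ \emph{$(k,l,K)$-good} if \eqref{eq:Harnack} holds, $Rw\le e^{\gamma l/4}w$ and $a_{0,k}\le K$. By the lemma, for each $k$ and all large $l$ there is a $K$ such that this event has probability larger than $19/20$.

\begin{Lemma}\label{Lem:regular}
Let $\varepsilon:=\gamma/200$. For every sufficiently large $l$, the following holds $\bP$-a.s.\ for all large $n$. If real numbers $b_0,\ldots,b_n$ satisfy
\[
b_j-b_i\le\log a_{i,j}\quad(i\le j)\qquad\text{and}\qquad b_n-b_0\ge(\gamma-\varepsilon)n,
\]
then $b_{j+l}-b_j\ge\gamma l/2$ for all but at most $n/20$ indices $j\in[0,n-l]$.
\end{Lemma}
\begin{proof}
Let $l$ be so large that $\bE|\log a_{0,l}-\gamma l|\le\varepsilon l$, and let $p$ be the number of exceptional indices. Since $b_{n-i}-b_i\ge b_n-b_0-\log a_{0,i}-\log a_{n-i,n}$,
\[
\sum_{j=0}^{n-l}(b_{j+l}-b_j)=\sum_{i=0}^{l-1}(b_{n-i}-b_i)\ge(\gamma-\varepsilon)ln-o(n).
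\]
Every term on the left is at most $\gamma l+|\log a_{j,j+l}-\gamma l|$, and the exceptional terms are at most $\gamma l/2$. By the ergodic theorem the sum is at most $(\gamma+\varepsilon)ln-p\gamma l/2+o(n)$. Hence $p\le n/50+o(n)$. The error terms do not depend on the $b_j$.
\end{proof}

\begin{Prop}\label{Prop:gap}
There is a constant $c\in(0,\gamma)$ such that, $\bP$-a.s.\ for all large $n$,
\[
\|\rho L_n\|\le e^{(\gamma-c)n}\|\rho\|
\]
for every signed measure $\rho$ on $\cS_{\ge0}$ with $\|\rho\|<\infty$ and $\rho(L_nw)=0$.
\end{Prop}
\begin{proof}
We choose two triples $(k_i,l_i,K_i)$, each good with probability larger than $19/20$, in the following order. First take $k_1$ so large that $e^{-\gamma k_1/4}\le1/4$ and Lemma \ref{Lem:regular} applies to all $l\ge k_1$. Next take $l_1\ge k_1$ and $K_1$. Then take $k_2\ge l_1$ with $e^{-\gamma k_2/4}\le1/(16K_1^2)$, and finally $l_2\ge k_2$ and $K_2$.

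Fix a large $n$. We may assume that $\|\rho L_n\|>e^{(\gamma-\varepsilon)n}\|\rho\|$. For $0\le j\le n$ put
\[
\rho_j:=\rho L_j,\qquad g:=L_nw,\qquad a_j:=a_{j,n}=\|g\|_j,\qquad\Phi_j:=|\rho_j|(g).
\]
Since $L_jg=g$, we have $\rho_j(g)=0$, and $\Phi_j$ decreases in $j$. Further, $\Phi_0\le a_0\|\rho\|$ and $\Phi_n=\|\rho L_n\|$.

Call $j\le n-l_2$ \emph{regular} if
\begin{itemize}
\item $\theta^j\omega$ is good for both triples,
\item $a_{j+l}\le e^{-\gamma l/2}a_j$ for $l\in\{k_1,l_1,k_2,l_2\}$, and
\item $\|\rho_{j+k_1}\|\ge2\|\rho_j\|$.
\end{itemize}
Apply the ergodic theorem to the first requirement, and Lemma \ref{Lem:regular} with $b_j=-\log a_j$ and $b_j=\log\|\rho_j\|$ to the others. These are seven conditions in all, so at least $n/2$ indices are regular once $n$ is large, uniformly in $\rho$.

Fix a regular $j$. For $i=1,2$, let $L_{j+l_i}=G_i+R_i$ be the decomposition on $\cS_{[j,j+k_i)}$ provided by $\theta^j\omega$, and put $G_i:=0$ on $\cS_{\ge j+k_i}$. On $\cS_{[j,j+k_i)}$ we have $g-G_ig=R_ig\le a_{j+l_i}e^{\gamma l_i/4}w$. On $\cS_{\ge j+k_i}$ we have $g\le a_{j+k_i}w$. Therefore
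\begin{equation}\label{eq:remainder}
0\le g-G_ig\le e^{-\gamma k_i/4}a_jw\qquad\text{on }\cS_{\ge j}.
\end{equation}

\emph{The first triple bounds $\Phi_j$ from below.} Choose $z^*\in\cS_{\ge j}$ with $g(z^*)\ge a_jw(z^*)/2$. By \eqref{eq:remainder}, $G_1g(z^*)\ge a_jw(z^*)/4$. In particular $z^*\in\cS_{[j,j+k_1)}$, and \eqref{eq:Harnack} gives $g\ge a_jw/(4K_1)$ on this set. Since $L_{j+k_1}$ leaves the points of $\cS_{\ge j+k_1}$ fixed,
\[
2\|\rho_j\|\le\|\rho_{j+k_1}\|\le K_1|\rho_j|(w\1_{\cS_{[j,j+k_1)}})+\|\rho_j\|.
\]
Together these estimates yield
\begin{equation}\label{eq:Phi}
\Phi_j\ge a_j\|\rho_j\|/(4K_1^2).
\end{equation}

\emph{The second triple gives cancellation.} By \eqref{eq:remainder}, \eqref{eq:Phi} and the choice of $k_2$, we have $|\rho_j|(g-G_2g)\le\Phi_j/4$. The positive and negative parts of $\rho_j$ satisfy $\rho_j^\pm(g)=\Phi_j/2$, so $\rho_j^\pm(G_2g)\ge\Phi_j/4$. Fix $z\in\cS_j$ and put $\sigma:=G_2(z,\cdot)/w(z)$ and $c_\pm:=\rho_j^\pm(w\1_{\cS_{[j,j+k_2)}})$. By \eqref{eq:Harnack},
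\[
K_2^{-1}c_\pm\sigma\le\rho_j^\pm G_2\le K_2c_\pm\sigma.
\]
The upper bound gives $c_\pm\sigma(g)\ge\Phi_j/(4K_2)$. By the lower bound, both measures $\rho_j^\pm L_{j+l_2}$ dominate $K_2^{-1}\min(c_+,c_-)\sigma$, which integrates $g$ to at least $\Phi_j/(4K_2^2)$. This common part cancels in $\rho_{j+l_2}$, and so
\[
\Phi_{j+l_2}\le\big(1-1/(2K_2^2)\big)\Phi_j.
\]

There are at least $n/(2l_2)$ regular indices at mutual distance at least $l_2$. Hence $\|\rho L_n\|\le(1-1/(2K_2^2))^{n/(2l_2)}a_{0,n}\|\rho\|$. As $a_{0,n}=e^{\gamma n+o(n)}$, the claim follows.
\end{proof}

\subsection{Reproductive value and stable birth measure}

The first step below adapts a standard argument from the proof of the multiplicative ergodic theorem, see \cite{Ruelle:1979}.

\begin{proof}[Proof of Theorem \ref{Thm:means}]
\emph{Step 1: construction of $h$.} Put $f_n:=L_nw/a_{0,n}$, so that $\|f_n\|_0=1$. Choose $z\in\cS_{\ge0}$ with $f_n(z)\ge w(z)/2$ and let $\pi:=\delta_z/f_n(z)$. Then $\|\pi\|\le2$. Let $\rho$ be a signed measure on $\cS_{\ge0}$ with $\|\rho\|\le1$. The measure $\rho':=\rho-\rho(f_n)\pi$ annihilates $f_n$ and has norm at most $3$. Proposition \ref{Prop:gap} gives, for large $n$,
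\[
|\rho'(f_{n+1})|\le\|\rho'L_n\|\,a_{n,n+1}/a_{0,n+1}\le e^{-cn+o(n)}.
\]
Thus $\|f_{n+1}-\pi(f_{n+1})f_n\|_0\le e^{-cn+o(n)}$. Comparing norms shows that $|\pi(f_{n+1})-1|$ obeys the same bound. So $f_n$ converges to a function $h$ on $\cS_{\ge0}$, and $\|f_n-h\|_0\le e^{-cn+o(n)}$. If in addition $\rho(h)=0$, then
\begin{equation}\label{eq:kerh}
\|\rho L_n\|\le\|\rho'L_n\|+2a_{0,n}|\rho(f_n)|\le e^{(\gamma-c)n+o(n)}.
\end{equation}

By stationarity, $L_nw/a_{m,n}$ converges in $\|\cdot\|_m$ for every $m\in\mathbb Z$. It follows that
\[
a_{0,n}/a_{1,n}=\|L_1(L_nw/a_{1,n})\|_0
\]
converges to some $\lambda\in[1,a_{0,1}]$. Consequently $f_n$ converges in every norm $\|\cdot\|_m$. This defines $h$ on all of $\cS$, and $L_nh=h$ for all $n$. The transformation rule for $h$ holds with $\varrho:=e^\beta\lambda$. By dominated convergence, $\bE[\log a_{0,n}]-\bE[\log a_{0,n-1}]\to\bE[\log\lambda]$. Hence $\bE[\log\lambda]=\gamma$ and $\bE[\log\varrho]=\alpha$. The numbers $H(m):=\|h\|_m$ satisfy $H(m)=(\lambda\circ\theta^m)H(m+1)$, so that
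\[
\log H(m)=-\gamma m+o(|m|)\qquad\text{as } m\to\pm\infty.
\]
This gives the upper bound for $h$ in (b). On $\cS_n$ we have $L_{n+1}=\mu L_{n+1}$, and therefore $h=\mu h$.

To see that $h$ is positive, pick $z^*\in\cS_{\ge0}$ with $h(z^*)>0$, and apply Lemma \ref{Lem:split} with $k>s(z^*)$. We have $Rh(z^*)\le H(l)e^{o(l)}\to0$. So $Gh(z^*)>0$ for large $l$, and \eqref{eq:Harnack} yields $\inf_{\cS_0}h>0$. By stationarity the same holds for every year.

\emph{Step 2: a tempered bound on the kernel of $h$.} Let $d_{m,n}$ be the norm of $\rho\mapsto\rho L_n$ on the measures $\rho$ on $\cS_{\ge m}$ with $\rho(h)=0$. These norms are submultiplicative and satisfy $d_{m,n}=d_{0,n-m}\circ\theta^m$. Put $\gamma':=\gamma-c/2$. By \eqref{eq:kerh}, $D:=1\vee\sup_{n\ge0}e^{-\gamma'n}d_{0,n}$ is finite. Since $D\le a_{0,1}D_1$, Lemma \ref{Lem:tempered} shows that $D$ is tempered. By definition,
\[
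d_{m,n}\le D_me^{\gamma'(n-m)}.
\]

\emph{Step 3: construction of $\nu$.} For each $m$ choose $z\in\cS_{\ge m}$ with $h(z)\ge H(m)w(z)/2$ and put $\pi_m:=\delta_z/h(z)$. The measure $\pi_{m-1}L_m-\pi_m$ annihilates $h$ and has norm at most $4a_{m-1,m}/H(m)$. For $m\le n$, Step 2 gives
\[
\|\pi_{m-1}L_n-\pi_mL_n\|\le e^{\gamma n-c(n-m)/2+o(|m|)}.
\]
Thus $\nu_n:=\lim_{m\to-\infty}\pi_mL_n$ exists. By Step 2 again, it does not depend on the choice of the $\pi_m$. It satisfies
\[
\nu_n(h)=1,\qquad\nu_mL_n=\nu_n\quad(m\le n),\qquad\|\nu_n\|\le e^{\gamma n+o(|n|)}.
\]
Applying Step 2 to $\delta_z-h(z)\nu_j$, we obtain for $z\in\cS_j$ and $n\ge j$
\begin{equation}\label{eq:merge}
\|L_n(z,\cdot)-h(z)\nu_n\|\le w(z)e^{\gamma'(n-j)+o(|j|)}.
\end{equation}

Define $\nu:=\nu_nU$ on $\cS_n$. The transformation rule for $\nu$ follows from that for $h$. For every $m$ we have $\nu=\nu_mU$ on $\cS_{\ge m}$. Hence, for $m\le n$ and $A\subseteq\cS_{\ge n}$,
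\[
\nu(A)=\nu_m(A)+\int_{\cS_{\ge m}}\mu(y,A)\,\nu(\dd y),\qquad
\nu_n(A)=\nu_m(A)+\int_{\cS_{[m,n)}}\mu(y,A)\,\nu(\dd y).
\]
Letting $m\to-\infty$ and using $\|\nu_m\|\to0$ completes the proof of (a).

By \eqref{eq:rhoU}, $\nu(\cS_n)\le e^{\alpha n+o(|n|)}$. So $N(0)$ is finite, and it is positive by (a). Since $N(0)\circ\theta=N(1)/\varrho\ge N(0)/\varrho$, Lemma \ref{Lem:tempered} applies to $\log N(0)$. Together with the ergodic theorem for $\log\varrho$, it gives $n^{-1}\log N(n)\to\alpha$. This proves (b).

\emph{Step 4: proof of (c).} Let $z\in\cS_j$. For $n\ge j$, \eqref{eq:rhoU} and \eqref{eq:merge} bound the left-hand side of \eqref{eq:renewal} by $e^{(\beta+\gamma')(n-j)+o(|j|+|n|)}$. For $n<j$ it equals $h(z)\nu(\cS_n)\le e^{\alpha(n-j)+o(|j|+|n|)}$. Fix $\kappa\in(\beta+\gamma',\alpha)$. Because $|n|\le|j|+|n-j|$, the smallest constant $\ge1$ that is admissible in \eqref{eq:renewal} for a given $j$ is at most $e^{o(|j|)}$. By (b), this constant has the form $C\circ\theta^j$.
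\end{proof}

\section{Martingale convergence}\label{sec:martingale}

A shift of the calendar reduces all claims to ancestors with state $z\in\cS_0$, which we assume from now on. Theorem \ref{Thm:means} yields
\begin{equation}\label{eq:Ubound}
U(y,\cS_m)\le e^{\alpha(m-j)+o(m)}\qquad\text{uniformly in } 0\le j\le m,\ y\in\cS_j.
\end{equation}
Let $\F_n$ be generated by the lives of the individuals born before time $n$. Given $\F_n$, the members $x$ of $\J_n$ start independent populations with laws $\Prob^{z_x}$ \cite[Theorem 4.14]{Jagers:1989}. Since $L_nh=h$, the sequence $(W_n)$ is a martingale for this filtration.

\subsection{Change of measure}

We use the spine construction of \cite{Lyons:1997,Biggins+Kyprianou:2004}. Under $\hP^z$, the ancestor belongs to the spine. A spine individual in state $y$ draws its life from $Q_\omega(y,\cdot)$ biased by $Y$, and the next spine individual is chosen among its children with probability proportional to $h$. All other individuals behave as before. The states along the spine form the chain $(\zeta_k)$. Let $Y_k$ be the value of $Y$ for the spine individual in generation $k$. For $f\ge0$,
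\begin{equation}\label{eq:many-to-one}
\hE^z\Big[\sum_kf(\zeta_k)\Big]=\frac1{h(z)}\int U(z,\dd y)\,h(y)f(y).
\end{equation}
In particular, the spine has finitely many members in each year. Its first state in $\cS_{\ge n}$ has the law $L_n(z,\dd y)h(y)/h(z)$.

Put $V_k:=\sum_{|x|=k}h(z_x)$. The density of $\hP^z$ with respect to $\Prob^z$ is $W_n/h(z)$ on $\F_n$, and it is $V_k/h(z)$ on the $\sigma$-field of the lives in generations less than $k$. Both filtrations generate the $\sigma$-field of the whole population. By the Lebesgue decomposition, $V_k\to W$ $\Prob^z$-a.s.\ and
\begin{equation}\label{eq:Lebesgue}
\E^z[W]=h(z)\,\hP^z\Big(\limsup_kV_k<\infty\Big).
\end{equation}
We also need Tanny's zero--one law \cite{Tanny:1974}: if $(M_n)$ is a stationary sequence of finite nonnegative random variables, then $\limsup_nM_n/n\in\{0,\infty\}$ a.s.

\begin{proof}[Proof of Theorem \ref{Thm:KS}]
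Let $M_n:=\max\{\log^+Y_k:\zeta_k\in\cS_n\}$, with $\max\emptyset:=0$. Suppose first that $\omega$ has the law $\bP$ and that the spine starts with the law $h\,\dd\nu_0$. Its first state in $\cS_{\ge n}$ then has the law $h\,\dd\nu_n$, so $(M_n)_{n\ge0}$ is stationary. By Tanny's law, one of the events
\[
\Gamma:=\{M_n/n\to0\},\qquad\Gamma':=\{\limsup_n M_n/n=\infty\}
\]
occurs almost surely.

For an arbitrary starting state, \eqref{eq:merge} shows that the total variation distance between $h\,\dd\nu_n$ and the law of the first spine state in $\cS_{\ge n}$ is $O(H(n)e^{\gamma'n})$, which tends to $0$. By the Markov property, $\hP^y(\Gamma)$ does not depend on $y\in\cS$. L\'evy's zero--one law shows that it is $0$ or $1$. It is invariant under $\theta$, hence $\bP$-a.s.\ constant. The same applies to $\Gamma'$. So either $\hP^y(\Gamma)=1$ for almost all $\omega$ and all $y$, or this holds for $\Gamma'$.

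Given the spine up to $\zeta_k$, the event $\{Y_k>e^{s(\zeta_k)}\}$ has probability $\ell(\zeta_k)$. By the conditional Borel--Cantelli lemma, $\sum_k\ell(\zeta_k)$ converges in the first case and diverges in the second.

Suppose that $\hP^z(\Gamma)=1$. By \eqref{eq:many-to-one} and \eqref{eq:Ubound}, the sum of $h(\zeta_k)$ over those $k$ with $\zeta_k\in\cS_n$ has mean at most $e^{-\alpha n+o(n)}/h(z)$. It is therefore eventually smaller than $e^{-\alpha n/2}$, and $\sum_kh(\zeta_k)Y_k<\infty$ a.s. Given the spine and the lives of its members, $V_k$ has mean at most $h(\zeta_k)+\sum_{j<k}h(\zeta_j)Y_j$, which is bounded in $k$. By Fatou's lemma, $\liminf_kV_k<\infty$. Since $1/V_k$ is a $\hP^z$-supermartingale, $V_k$ converges to a finite limit. Now \eqref{eq:Lebesgue} gives $\E^z[W]=h(z)$.

Suppose that $\hP^z(\Gamma')=1$. By \eqref{eq:many-to-one}, the spine visits $\{y\in\cS_n:h(y)<e^{-2\alpha n}\}$ with probability at most $e^{-\alpha n+o(n)}/h(z)$, hence for finitely many $n$ only. As $V_{k+1}\ge h(\zeta_k)Y_k$, we get $\limsup_kV_k=\infty$, and \eqref{eq:Lebesgue} gives $\E^z[W]=0$.

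Finally, under the stationary start the spine has occupation measure $h\,\dd\nu$ on $\cS_0$. The last condition of the theorem thus makes $M_0$ integrable, which implies $M_n/n\to0$.
\end{proof}

\subsection{Rate of convergence of Nerman's martingale}

All our rates come from the following truncation estimate.

\begin{Lemma}\label{Lem:sum}
Let $F=(F(t))_{t<t_0}$ be a functional of the population whose paths are right-continuous and vanish at $-\infty$, and let $\Gamma$ be an event. Assume that $\sup_{y\in\cS_m}\E^y[\TV(F)]<\infty$. Then
\[
\sum_{x:\,z_x\in\cS_m}\big([F]_x-\E^{z_x}[F]\big)=\Sigma'+\Sigma'',
\]
where
\begin{align*}
\E^z\big[\sup|\Sigma'|\big]&\le2\int_{\cS_m}U(z,\dd y)\,\E^y[\TV(F)\1_\Gamma],\\
\E^z\big[\sup|\Sigma''|^2\big]^{1/2}&\le e^{\alpha m/2+o(m)}\sup_{y\in\cS_m}\E^y[\TV(F)^2\1_{\Gamma^{\mathsf c}}]^{1/2}.
\end{align*}
The same holds for a real random variable $F$, with $|F|$ in place of $\TV(F)$.
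\end{Lemma}
\begin{proof}
Let $\Sigma'$ and $\Sigma''$ be the centered sums formed with $F\1_\Gamma$ and $F\1_{\Gamma^{\mathsf c}}$. The first bound is the triangle inequality. The terms of $\Sigma''$ with $|x|=k$ are independent and centered given the lives in earlier generations. By Lemma \ref{Lem:maximal} and Minkowski's inequality, the second bound holds with the factor $4\sum_k\mu^k(z,\cS_m)^{1/2}$. The Cauchy--Schwarz inequality and $U^3=\sum_k\binom{k+2}2\mu^k$ give
\[
\sum_{k\ge0}\mu^k(z,\cS_m)^{1/2}\le2\Big(\sum_{k\ge0}(k+1)^2\mu^k(z,\cS_m)\Big)^{1/2}\le2\big(2U^3(z,\cS_m)\big)^{1/2}.
\]
Summing \eqref{eq:Ubound} over the two intermediate years shows that $U^3(z,\cS_m)\le e^{\alpha m+o(m)}$. For real $F$, apply the result to $F\1_{[0,\infty)}$.
\end{proof}

\begin{Prop}\label{Prop:W}
\begin{itemize}
\item[(a)] Under Condition \ref{Con:q}, $\E^z|W-W_n|\le e^{-\alpha(1-1/q)n+o(n)}$, and $\inf_{z\in\cS_0}\Prob^z(W>0)>0$.
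\item[(b)] Under Condition \ref{Con:Y}, $\sum_{m\ge1}m^\delta\,\E^z|W_{m+1}-W_m|<\infty$. In particular, $n^\delta(W-W_n)\to0$ a.s.
\end{itemize}
\end{Prop}
\begin{proof}
The increment $W_{m+1}-W_m$ is the sum in Lemma \ref{Lem:sum} with $F=\xi(h)$.

(a) For an ancestor in $\cS_m$, \eqref{eq:xiw} gives $F\le H(m)\xi(w)\le e^{-\alpha m+o(m)}X$. Take $\Gamma=\{X>be^{\alpha m/q}\}$ with $b\ge1$. The two bounds of the lemma are at most
\[
b^{1-q}e^{-\alpha(1-1/q)m+o(m)}\quad\text{and}\quad b\,e^{-\alpha(1-1/q)m+o(m)}.
\]
With $b=1$ this proves the first claim, and hence $\E^z[W]=h(z)$. For general $b$, summing over $m$ writes $W-h(z)$ as a term of $\mathcal L^1$-norm at most $Kb^{1-q}$ plus a term of $\mathcal L^2$-norm at most $Kb$. Here $K$ depends on $\omega$ only. With $p:=\Prob^z(W>0)$ we get
\[
h(z)=\E^z[W\1_{\{W>0\}}]\le h(z)p+Kb^{1-q}+Kb\sqrt p.
\]
Choosing $b$ with $Kb^{1-q}\le\frac12\inf_{\cS_0}h$ bounds $p$ from below, uniformly in $z\in\cS_0$.

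(b) Take $\Gamma=\{Y>e^{\alpha m/4}\}$. The second bound of the lemma is at most $e^{-\alpha m/4+o(m)}$. By \eqref{eq:renewal}, the first is at most
\[
2h(z)\int_{\cS_m}h(y)\,\E^y[Y\1_{\{Y>e^{\alpha m/4}\}}]\,\nu(\dd y)+e^{(\kappa-\alpha)m+o(m)}.
\]
The measure $h\,\dd\nu$ is stationary, and $\sum_{m\ge1}m^\delta\1_{\{Y>e^{\alpha m/4}\}}\le(4\alpha^{-1}\log^+Y)^{1+\delta}$. So the integrals, multiplied by $m^\delta$, have summable $\bP$-expectations by Condition \ref{Con:Y}. The last claim follows from $n^\delta|W-W_n|\le\sum_{m\ge n}m^\delta|W_{m+1}-W_m|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We write the error in the law of large numbers as a centered sum over individuals, following an idea used in \cite{IKM:2024} for constant environments. Assume Condition \ref{Con:phi}. Put $\bar\phi(y,t):=\E^y[\phi(t-s(y))]$ and
\[
r_t(y):=\int\big(U(y,\dd y')-h(y)\nu(\dd y')\big)\bar\phi(y',t),\qquad F(t):=\phi(t-S(\varnothing))+\xi(r_t).
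\]
Fix $n\ge0$. In what follows, $\TV$ refers to the variable $t\in(-\infty,n+1)$.

The variable $A:=1\vee\sup_{y\in\cS_0}\E^y[\phi^*]$ is tempered. For $y\in\cS_m$, $\TV(\bar\phi(y,\cdot))$ is at most $A_me^{\beta(n+1-m)}$ if $m\le n$, and it is zero otherwise. Hence $\TV(\nu^\phi)\le e^{\alpha n+o(n)}$. Define the tempered variables
\[
A':=e^\beta\sum_{i\ge0}e^{-(\kappa-\beta)i}A_{-i},\qquad C':=\sum_{i\ge0}e^{-(\kappa-\beta)i}C_i.
\]
By \eqref{eq:renewal}, $\TV(r_\cdot(y))\le A'_nC_je^{\kappa(n-j)}$ for all $j$ and $y\in\cS_j$. For an ancestor in $\cS_m$ with $m\le n$, we sum this over the children and use \eqref{eq:xiw} to get
\begin{equation}\label{eq:TVF}
\TV(F)\le\Theta(m,n)X^*,\qquad\text{where }\Theta(m,n):=2e^\beta A'_nC'_me^{\kappa(n-m)}.
\end{equation}

From $U=\mathrm{Id}+\mu U$ and $\mu h=h$ we get $\E^y[F(t)]=r_t(y)$. Let $t<n+1$. Then $r_t=-\nu^\phi(t)h$ on $\cS_{\ge n+1}$, and telescoping gives
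\[
\sum_{x:\,S(x)<n+1}\big([\xi]_x(r_t)-r_t(z_x)\big)=\sum_{x\in\J_{n+1}}r_t(z_x)-r_t(z)=-W_{n+1}\nu^\phi(t)-r_t(z).
\]
We arrive at the identity
\[
\Z^\phi(t)-W_{n+1}\nu^\phi(t)=r_t(z)+\sum_{m=0}^n\ \sum_{x:\,z_x\in\cS_m}\big([F]_x(t)-\E^{z_x}[F(t)]\big).
\]
Define $\Delta_n^\circ$ like $\Delta_n$, with $W_{n+1}$ in place of $W$. Apply Lemma \ref{Lem:sum} to each inner sum, with $\Gamma=\{X^*>b_m\}$ for levels $b_m$ to be chosen. By \eqref{eq:TVF},
\begin{align}
N(n)\,\E^z[\Delta_n^\circ]\le e^{\kappa n+o(n)}+\sum_{m=0}^n\Theta(m,n)\Big(&2\int_{\cS_m}U(z,\dd y)\,\E^y[X^*\1_{\{X^*>b_m\}}]\notag\\
&+e^{\alpha m/2+o(m)}\sup_{y\in\cS_m}\E^y[(X^*)^2\1_{\{X^*\le b_m\}}]^{1/2}\Big).\label{eq:master}
\end{align}
Finally, $I:=\sup_{t<1}|\nu^\phi(t)|/N(0)$ is tempered, and
\begin{equation}\label{eq:Delta}
\Delta_n\le\Delta_n^\circ+I_n|W-W_{n+1}|.
\end{equation}

\subsection{Convergence in probability}

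\begin{proof}[Proof of Theorem \ref{Thm:WLLN}]
Take $b_m=e^{\alpha m/4}$ in \eqref{eq:master}. The second term in the bracket is at most $e^{3\alpha m/4+o(m)}$. Replacing $U(z,\cdot)$ by $h(z)\nu$ in the first term costs at most $e^{\kappa m+o(m)}$, by \eqref{eq:renewal}. After this replacement the first term equals $2h(z)N(m+1)\,u_m\circ\theta^m$, where
\[
u_l:=\frac1{N(1)}\int_{\cS_0}\E^y[X^*\1_{\{X^*>e^{\alpha l/4}\}}]\,\nu(\dd y).
\]
Fix $0<c<\alpha-\max(\kappa,3\alpha/4)$. For all integers $m\le n$, the quantity $\Theta(m,n)N(m+1)/N(n)$ is a function of $\theta^n\omega$ and $n-m$. It is at most $e^{-(\alpha-\kappa)(n-m)+o(|m|+|n|)}$. Hence it is bounded by $T_ne^{-c(n-m)}$ for some tempered $T$. We conclude that
\begin{equation}\label{eq:eps}
\E^z[\Delta_n^\circ]\le O(e^{-cn})+2h(z)\,\varepsilon_n\circ\theta^n,\qquad\text{where }\varepsilon_n:=T\sum_{j=0}^ne^{-cj}u_{n-j}\circ\theta^{-j}.
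\end{equation}
We have $u_l\downarrow0$, and $u_0\le A+B$ is tempered. So $\varepsilon_n\to0$ $\bP$-a.s.\ by dominated convergence, and $\varepsilon_n\circ\theta^n\to0$ in $\bP$-probability. The sequence $(I_n)$ is stationary. Further, $W_n\to W$ a.s., and in alternative (a) also in $\mathcal L^1(\Prob^z)$. Both claims now follow from \eqref{eq:Delta}.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{Thm:SLLN}]
Take $b_m=e^{\alpha m/q}$ in \eqref{eq:master}. By \eqref{eq:Ubound} and Condition \ref{Con:q}, both terms in the bracket are at most $e^{\alpha m/q+o(m)}$. Together with \eqref{eq:Delta} and Proposition \ref{Prop:W}(a), this gives
\[
N(n)\,\E^z[\Delta_n]\le e^{\max(\kappa,\alpha/q)n+o(n)}.
\]
Markov's inequality and the Borel--Cantelli lemma prove \eqref{eq:SLLN}. The characteristic $\phi=\1_{[0,\infty)}$ also satisfies the conditions. For it we have $\nu^\phi(t)=e^{\alpha t+o(t)}$ and $|\E^z[\Z(t)]-h(z)\nu^\phi(t)|=|r_t(z)|\le e^{\kappa t+o(t)}$. Hence $\Z(t)/\E^z[\Z(t)]\to W/h(z)$.

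By \eqref{eq:SLLN}, the number of births in year $n$ is $W\nu(\cS_n)+o(N(n))$. The sequence $\nu(\cS_n)/N(n)$ is stationary, ergodic and not identically zero. So on $\{W>0\}$ births occur in a set of years of positive lower density.

Conversely, put $p_n:=\inf_{y\in\cS_n}\Prob^y(W>0)$. This sequence is stationary and ergodic, and it is positive by Proposition \ref{Prop:W}(a). If a birth occurs in year $n$, then some $x\in\J_n$ has its state in $\cS_n$. Since $W\ge[W]_x$, it follows that $\Prob^z(W>0\,|\,\F_n)\ge p_n$. The density of $\{n:p_n\ge\eta\}$ tends to $1$ as $\eta\downarrow0$. Hence, if the years with births have positive upper density, then $\limsup_n\Prob^z(W>0\,|\,\F_n)>0$. By L\'evy's zero--one law, $W>0$ a.s.\ on this event. If the ages are bounded, then on the survival set the years with births have bounded gaps.
\end{proof}

\subsection{Ratio convergence}

\begin{proof}[Proof of Corollary \ref{Cor:ratio}]
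Divide \eqref{eq:SLLN} for $\phi$ and for $\psi$ by $W\nu^\psi(t)$, and use $|\nu^\phi(t)|\le e^{\alpha t+o(t)}$.
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem \ref{Thm:rate}]
The first claim is Proposition \ref{Prop:W}(b). The sum $\sum_{l\ge0}(1+l)^\delta u_l$ is at most a constant times $\sup_{y\in\cS_0}\E^y[X^*(1+\log^+X^*)^{1+\delta}]$. It is therefore tempered by Condition \ref{Con:X}. Since $n^\delta\le(1+j)^\delta(1+n-j)^\delta$, the variable
\[
\widetilde C:=1+I+\sum_{n\ge1}n^\delta\varepsilon_n
\]
is tempered as well. As $\theta$ preserves $\bP$,
\[
\bE\Big[\sum_{n\ge1}n^\delta(\varepsilon_n/\widetilde C)\circ\theta^n\Big]=\bE\Big[\sum_{n\ge1}n^\delta\varepsilon_n/\widetilde C\Big]\le1.
\]
By \eqref{eq:eps}, $\sum_nn^\delta\E^z[\Delta_n^\circ]/\widetilde C_n<\infty$ for almost every $\omega$. Hence $n^\delta\Delta_n^\circ/\widetilde C_n\to0$ a.s., and \eqref{eq:Delta} extends this to $\Delta_n$. The sequence $(\widetilde C_n)$ is stationary, and it is constant in a periodic environment. This gives the last two claims.
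\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:sharp}]
We may assume that $g(x)\ge\exp\sqrt{\log^+x}$. Since $\log g(4+2^k)=o(k)$, there are i.i.d.\ positive integers $\chi_n$, $n\in\mathbb Z$, with $\bE[\chi_0]=\infty$ and $\bE[\log g(4+2^{\chi_0})]<\infty$. They form the environment. An individual born in year $n$ has all its children at time $n+1$.
\begin{itemize}
\item If it has type $1$, it has two children of type $1$. With probability $2^{-\chi_n}$ it has in addition $2^{\chi_n}$ children of type $2$.
\item If it has type $2$, it has one child of type $1$ with probability $2^{-\chi_{n-1}}$, and no children otherwise.
\end{itemize}
Let $\phi=\1_{[0,1)}$ for type $2$ and $\phi=0$ for type $1$. Assumptions (A1) and (A2) hold with $\beta=0$. Assumption (A3) holds with $\Lambda$ the counting measure on $\{1,2\}\times\mathbb Z$. On $\cS_0$ we have $\E^z[X^*]\le5$ and $X^*\le4+2^{\chi_0}$. This gives Conditions \ref{Con:phi} and \ref{Con:X} and the moment condition involving $g$.

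From $\mu h=h$ we get $h(2,n+1)=2^{-\chi_n}h(1,n+2)\le2^{-\chi_n}h(1,n)$. So $Y\le2$ for type $1$, while $Y\le2^{\chi_{-1}}$ for type $2$ in year $0$. Write $\nu(i,n)$ for the mass of $\nu$ at $(i,n)$. Theorem \ref{Thm:means}(a) gives $\sum_ih(i,n)\nu(i,n)=1$ and
\[
\nu(2,n+1)=\nu(1,n)\ge2\nu(1,n-1).
\]
Hence $h(2,0)\nu(2,0)\le2^{-\chi_{-1}}$, and Condition \ref{Con:Y} holds for every $\delta$. In particular, $\E^z[W]=h(z)>0$. The last display also shows that $\nu^\phi(n+1)=\nu(1,n)\ge N(n+1)/3$.

Since $\bE[\chi_0]=\infty$, almost surely $\chi_n\ge2n$ for infinitely many $n$. The expected number of births in year $n$ is at most $3^n$. For such $n$, a birth of type $2$ at time $n+1$ thus has probability at most $(3/4)^n$. By the Borel--Cantelli lemma, $\Z^\phi(n+1)=0$ for infinitely many $n$, and then $\Delta_{n+1}\ge W/3$.
\end{proof}

\appendix
\section{Auxiliary results}

Both lemmas are standard. We include the short proofs.

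\begin{Lemma}\label{Lem:tempered}
Let $M$ be a real random variable on $\Omega$ such that the positive or the negative part of $M\circ\theta-M$ is integrable. Then $M\circ\theta^n=o(|n|)$ a.s.\ as $n\to\pm\infty$.
\end{Lemma}
\begin{proof}
By the ergodic theorem, $(M\circ\theta^n-M)/n$ converges a.s.\ to $\bE[M\circ\theta-M]\in[-\infty,\infty]$, both as $n\to\infty$ and as $n\to-\infty$. It also converges to $0$ in probability, so the limit is $0$.
\end{proof}

\begin{Lemma}\label{Lem:maximal}
Let $F_1,\ldots,F_n$ be independent right-continuous processes on $(-\infty,t_0)$ that vanish at $-\infty$ and satisfy $\E[\TV(F_i)^2]<\infty$. Then
\[
\E\Big[\sup_t\Big|\sum_i\big(F_i(t)-\E[F_i(t)]\big)\Big|^2\Big]\le16\sum_i\E[\TV(F_i)^2].
\]
\end{Lemma}
\begin{proof}
By symmetrization, the left-hand side is at most $4\E[\sup_t|\sum_i\epsilon_iF_i(t)|^2]$, where the $\epsilon_i$ are independent random signs. Condition on the $F_i$. We can write $F_i(t)=\TV(F_i)\,\E'[\sigma_i\1_{\{\tau_i\le t\}}]$, where the auxiliary time $\tau_i$ has the law $|\dd F_i|/\TV(F_i)$ and $\sigma_i$ is the sign of $\dd F_i$ at $\tau_i$. By Jensen's inequality it suffices to treat fixed $\sigma_i$ and $\tau_i$. After ordering the $\tau_i$, the supremum is at most the maximum of the absolute partial sums of the variables $\epsilon_i\sigma_i\TV(F_i)$. Doob's inequality bounds its second moment by $4\sum_i\TV(F_i)^2$.
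\end{proof}

\end{document}
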